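# Submonoids of Baumslag–Solitar Groups and Generalized Collatz Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Baumslag–Solitar group $\mathrm{BS}(m,n)$ is defined by the single relation $ta^mt^{-1}=a^n$. The submonoid membership problem asks whether a given element is a product of elements of a given finite set. It is known to be decidable in $\mathrm{BS}(m,n)$ when $|m|=1$, $|n|=1$ or $|m|=|n|$, and to our knowledge it has been open for all other parameters. We show that conjugation in these groups computes generalized Collatz sequences, and that finite pieces of such sequences can serve as the tape of a Turing machine. We deduce that the problem is undecidable whenever neither of $m,n$ divides the other, for instance in $\mathrm{BS}(2,3)$, even for one fixed submonoid. The same follows for rational subset membership. For the remaining parameters, we prove that both problems are equivalent to a question about recursively defined sets of integers, which we leave open.

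## 1 Introduction

Membership problems are among the oldest algorithmic questions about groups. One is given a word and a finite description of a subset, and has to tell whether the word represents an element of the subset. For general finitely presented groups this is impossible even when the subset is $\{1\}$. The aim is therefore to find the border of decidability within concrete families.

We study the Baumslag–Solitar groups [2],
$$\mathrm{BS}(m,n)=\langle a,t \mid t a^m t^{-1}=a^n\rangle ,\qquad m,n\in\mathbb Z\setminus\{0\}.$$
The *submonoid membership problem* asks, for words $w,w_1,\dots,w_r$, whether $w$ is equal in the group to a product of the $w_i$, with repetitions allowed. The more general *rational subset membership problem* asks whether $w$ is equal to some word of a given regular language. The survey [13] gives the background on both.

Several decidability results are known. Membership in finitely generated *subgroups* is decidable in every $\mathrm{BS}(m,n)$ [11]. Cadilhac, Chistikov and Zetzsche [3] proved that rational subset membership is decidable in $\mathrm{BS}(1,n)$ for $n\ge2$. Decidability of this problem passes to finite extensions [9], so their result covers all cases with $|m|=1$ or $|n|=1$. If $|m|=|n|$, the group is a finite extension of a direct product of a free group with $\mathbb Z$, and the problem is again decidable [14].

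Undecidability is known in neighbouring classes. Lohrey and Steinberg [14] proved it for submonoids of $A(P_4)$, the right-angled Artin group of the path on four vertices. Gray [8] found a one-relator group containing $A(P_4)$, and further examples appear in [7]. This method cannot reach $\mathrm{BS}(m,n)$, which has no such subgroup (Remark 15). To our knowledge, neither problem had been settled for any other parameters, including $\mathrm{BS}(2,3)$.

Our starting point comes from program verification. Carelli [4] observed that the integer points of a thin strip in the plane lie on the graph of a generalized Collatz mapping. A linear constraint together with integrality therefore performs a case distinction on residues, although the constraint has no branches. In [4] this ties the termination of one-variable loops to a conjecture about mappings such as $x\mapsto\lfloor 4x/3\rfloor$.

The Baumslag–Solitar relation is a constraint of the same kind. In $\mathrm{BS}(3,4)$, for $d\in\{0,1,2\}$,
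$$t\,a^{x-d}\,t^{-1}a^{d}=a^{\lfloor 4x/3\rfloor}\qquad\text{if } x\equiv d \pmod 3,$$
and the left-hand side is not a power of $a$ otherwise.

Conway's undecidability theorem for Collatz mappings [6] uses several independent multipliers, whereas the group offers only powers of $n/m$. The group does, however, allow us to run a mapping backwards and to add two independently computed integers. We show that these operations suffice. Only finite orbit segments are needed, so no conjecture is involved.

Our main result, Theorem 11, is that **if neither of $m,n$ divides the other, then $\mathrm{BS}(m,n)$ has a finitely generated submonoid with undecidable membership.** We do not settle the case in which $|m|,|n|\ge2$, $|m|\ne|n|$, and one parameter divides the other.

The paper is organized as follows.

**Section 2** recalls Britton's lemma and defines *Collatz grammars*, which generate sets of integers by addition and exact multiplication by $(n/m)^{\pm1}$.

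**Section 3** treats the residues along a Collatz sequence as a word stored in one integer. Adding integers adds the stored words letter by letter, and a grammar can inspect a stored word without destroying it.

**Section 4** uses these facts to build a grammar that generates an undecidable set. Simulating a computation by adding patterns that must cancel is an idea used for metabelian groups and wreath products in [16, 17]. Positional encodings in equations over sets of numbers appear in [10], where intersection is a primitive operation. Here the required intersections have to be constructed.

**Section 5** turns a grammar into a submonoid, proves the main theorem, and describes the case that remains.

**Section 6** contains the full proofs of the statements in Sections 3, 4 and 5.

**Section 7** concludes.

## 2 Preliminaries

### 2.1 Notation

We fix integers $m,n$ with $|m|,|n|\ge2$ and write
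$$\delta=\gcd(m,n),\qquad m=\delta q,\qquad n=\delta p,\qquad \lambda=\frac nm=\frac pq .$$
Thus $p$ and $q$ are coprime. Neither of $m,n$ divides the other exactly when $|p|,|q|\ge2$.

For $\mu\in\mathbb Q$ and $K\subseteq\mathbb Z$, put $\mu*K=\{\mu x\mid x\in K\}\cap\mathbb Z$. The sum of two sets of integers is the set of sums of their elements. Words of equal length whose letters are integers are added and subtracted letter by letter. The $i$-th letter of a word $u$ is $u_i$.

### 2.2 HNN extensions and Britton's lemma

Let $G_0$ be a group and $S$ a finite set of *stable letters*. Suppose that each $s\in S$ comes with an isomorphism $\theta_s\colon A_s\to B_s$ between subgroups of $G_0$. The corresponding *HNN extension* is
$$G=\langle G_0,S\mid sgs^{-1}=\theta_s(g)\ \text{ for } s\in S,\ g\in A_s\rangle .$$
Its elements are represented by words $g_0s_1^{\varepsilon_1}g_1\cdots s_r^{\varepsilon_r}g_r$ with $g_i\in G_0$, $s_i\in S$ and $\varepsilon_i=\pm1$.

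A *pinch* is a factor $sgs^{-1}$ with $g\in A_s$, or a factor $s^{-1}gs$ with $g\in B_s$. A pinch can be replaced by an element of $G_0$. A word without pinches is *reduced*. The following classical theorem is in [18, Section IV.2].

**Theorem 1 (Britton's lemma).** *The group $G_0$ embeds in $G$. Two reduced words that represent the same element have the same sequence $s_1^{\varepsilon_1},\dots,s_r^{\varepsilon_r}$. In particular, a reduced word with $r\ge1$ does not represent an element of $G_0$.*

**Observation 2.** *Suppose that a word $s^{\varepsilon}w$ represents an element of $G_0$. Then $w=u\,s^{-\varepsilon}v$, where $u$, $v$ and $s^\varepsilon u s^{-\varepsilon}$ all represent elements of $G_0$.*

Indeed, remove pinches until no stable letter is left, and consider the pinch that removes the first letter.

The group $\mathrm{BS}(m,n)$ is an HNN extension of $\langle a\rangle$. Its pinches are $ta^xt^{-1}=a^{\lambda x}$ for $m\mid x$, and $t^{-1}a^xt=a^{x/\lambda}$ for $n\mid x$.

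We also need a version with many stable letters. Given a finite set $S$ and a *ratio* $\mu_s\in\{1,\lambda,\lambda^{-1}\}$ for each $s\in S$, let
$$G(S)=\langle b,S\mid s\,b^x s^{-1}=b^{\mu_sx}\ \text{ whenever } x,\mu_sx\in\mathbb Z\rangle .$$
This is an HNN extension of the infinite cyclic group $\langle b\rangle$.

### 2.3 Collatz grammars

**Definition 3.** A *Collatz grammar* with ratio $\lambda$ consists of finitely many nonterminals and finitely many rules of the forms
$$X\to c\quad(c\in\mathbb Z),\qquad\qquad X\to\mu Y+\nu Z\quad(\mu,\nu\in\{1,\lambda,\lambda^{-1}\}).$$
The sets $L(X)\subseteq\mathbb Z$ form the least family such that $c\in L(X)$ for each rule of the first form, and $\mu*L(Y)+\nu*L(Z)\subseteq L(X)$ for each rule of the second form.

A multiplication is thus allowed only when its result is an integer. Auxiliary nonterminals let us write rules such as $X\to Y$ and $X\to\mu Y+c$, as well as nested right-hand sides. The rules $A\to0$, $A\to A+1$ and $A\to A+(-1)$ give $L(A)=\mathbb Z$.

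## 3 Generalized Collatz Sequences

Fix $k\ge1$ and put $P=p^k$ and $Q=q^k$. For $d\in\mathbb Z$, consider the line
$$Q(x-d)=P(x'-d).$$
Since $P$ and $Q$ are coprime, its integer points are the pairs $(Py+d,\,Qy+d)$ with $y\in\mathbb Z$. They define two mutually inverse partial maps on $\mathbb Z$:
$$D_d\colon Py+d\mapsto Qy+d,\qquad\qquad U_d\colon Qy+d\mapsto Py+d .$$
Each is one branch of a generalized Collatz mapping in the sense of [4, 19].

**Definition 4.** An integer $x$ *spells* a word $d_1\cdots d_r$ of integers if there are integers $x_0=x,x_1,\dots,x_r$ such that
$$Q(x_{i-1}-d_i)=P(x_i-d_i)\qquad(1\le i\le r),\tag{1}$$
that is, $x_i=D_{d_i}(x_{i-1})$. We call $x_r$ the *remainder*. For a set $W$ of words, $\mathrm{Sp}(W)$ is the set of integers that spell some word of $W$.

An integer that spells a word also spells its prefixes.

**Example 5.** For $P=4$ and $Q=3$, the maps $U_0,U_1,U_2$ are the three branches of $x\mapsto\lfloor4x/3\rfloor$. The orbit segment $5,6,8,10$ applies $U_2,U_0,U_2$. Read backwards, it shows that $10$ spells the word $2\,0\,2$ with remainder $5$.

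The next lemma collects the properties that make such words usable as a tape. Its first statement is a form of Terras's theorem on parity vectors [21]. The encoding is also a relative of rational base numeration [1].

**Lemma 6.**

1. *Every word is spelled by some integer, which can be computed from the word.*
2. *If $x$ spells $\alpha$, $y$ spells $\beta$, and $|\alpha|=|\beta|$, then $x\pm y$ spells $\alpha\pm\beta$.*
3. *Suppose that distinct letters occurring in $\alpha\beta$ are incongruent modulo $P$. If one integer spells both $\alpha$ and $\beta$, then one of these words is a prefix of the other.*
4. *Suppose that distinct letters occurring in $\alpha\beta$ are incongruent modulo $Q$. If $x$ spells $\alpha$ and $y$ spells $\beta$ with the same remainder, then one of these words is a suffix of the other. If moreover $\alpha=\beta$, then $x=y$.*

Call a language $W$ over a finite set of integers *anchored* if two conditions hold:

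- All its words begin with the same letter, which occurs in no other position.
- Distinct letters occurring in $W$ are incongruent modulo $Q$.

**Definition 7.** An *extended grammar* is a Collatz grammar that may also have rules
$$X\to\mathrm{Sp}(W)\quad(W\text{ regular}),\qquad\qquad X\to Y\cap\mathrm{Sp}(W)\quad(W\text{ regular and anchored}).$$
They require $\mathrm{Sp}(W)\subseteq L(X)$ and $L(Y)\cap\mathrm{Sp}(W)\subseteq L(X)$, respectively.

**Proposition 8.** *Every extended grammar can be converted into a Collatz grammar in which the original nonterminals generate the same sets.*

*Sketch of proof.* For the first kind of rule, guess a remainder and apply maps $U_d$ under the control of a finite automaton. For the second kind, read the stored word with the maps $D_d$ and then write it back with the maps $U_d$. A finite automaton cannot remember the word in between, but it does not have to. The remainder determines the letters through residues modulo $Q$, and the first letter shows where to stop. The full proof is in Section 6.1. ∎

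## 4 An Undecidable Grammar

**Theorem 9.** *If $|p|,|q|\ge2$, then there is a Collatz grammar with ratio $\lambda$ and a nonterminal $X$ such that $L(X)$ is complete for the recursively enumerable sets.*

We describe the construction here and verify it in Section 6.2.

Fix a deterministic Turing machine $\mathcal T$ with a one-way infinite tape, initial state $\iota$ and blank symbol $\square$. Choose it so that its accepted subset of $\{0,1\}^*$ is r.e.-complete. Let $\Gamma$ consist of its tape symbols, its states, and two markers $\triangleright,\triangleleft$. Put
$$\Omega=\triangleright\,(\Gamma\setminus\{\triangleright,\triangleleft\})^*\,\triangleleft,\qquad I=\triangleright\,\iota\,\{0,1\}^*\,\square^+\triangleleft,\qquad J=\triangleright\,\iota\,\{0,1\}^*\,\square .$$

A configuration on a finite portion of the tape is written as a word of $\Omega$, with the state in front of the scanned cell. Let $F\subseteq\Omega$ be the regular set of accepting configurations. Let $R$ consist of the pairs $(u,u)$ with $u\in\Omega$, and the pairs $(u,v)$ in which $v$ is the successor of the configuration $u$ on the same portion of tape. A move changes at most three adjacent letters, so $R$ is a regular language over $\Gamma\times\Gamma$.

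Call $u\in\Omega$ *good* if a sequence of $R$-steps leads from $u$ into $F$. Then $\mathcal T$ accepts $w$ if and only if $\triangleright\iota w\square^i\triangleleft$ is good for some $i\ge1$.

Identify $\Gamma$ with $\{1,\dots,N\}$. We use two encodings of letters, extended letterwise to words:
$$h_0(\gamma)=\gamma,\qquad h_1(\gamma)=N\gamma .$$
Choose $k$ so that $|P|,|Q|>4N^2$. This is the only step that needs $|p|,|q|\ge2$. The integers in $[-2N^2,2N^2]$ are now pairwise incongruent both modulo $P$ and modulo $Q$. In particular, $h_0(\Omega)$, $h_1(\Omega)$ and $h_0(I)$ are anchored.

**Lemma 10.** *Let $j\in\{0,1\}$ and $u,v,v',u'\in\Gamma^*$ with $|v|=|v'|$. Suppose that*

- *$x$ spells $h_j(u)$,*
- *$y$ spells $h_{1-j}(v')-h_j(v)$, and*
- *$x+y$ spells $h_{1-j}(u')$.*

*Then $u_i=v_i$ and $u'_i=v'_i$ for all $i\le\min(|u|,|v|,|u'|)$.*

Define the regular languages
$$W_j=\{h_{1-j}(v')-h_j(v)\mid (v',v)\in R\}\quad(j=0,1),\qquad W=\{h_1(v)-h_0(v)\mid v\in J\}.$$
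The extended grammar for Theorem 9 is
$$X_0\to\mathrm{Sp}(h_0(F)),\tag{2}$$
$$X_{1-j}\to\bigl(X_j+\mathrm{Sp}(W_j)\bigr)\cap\mathrm{Sp}(h_{1-j}(\Omega))\qquad(j=0,1),\tag{3}$$
$$X\to\bigl(X_0\cap\mathrm{Sp}(h_0(I))\bigr)+\mathrm{Sp}(W).\tag{4}$$

*Sketch of proof of Theorem 9.* The grammar runs $\mathcal T$ backwards from an accepting configuration. Rule (3) guesses a move from $v'$ to $v$. It adds an integer that erases $v$ in one encoding and writes $v'$ in the other. By Lemma 10, the intersection lets the result pass only if $v$ was the stored configuration. Rule (4) checks that an initial configuration has been reached and discards the padding. One integer, computable from the input word, then belongs to $L(X)$ exactly when $\mathcal T$ accepts. ∎

## 5 Submonoids

We can now state the main result.

**Theorem 11.** *Suppose that neither of $m,n$ divides the other. Then there are a finitely generated submonoid $M$ and an element $f$ of $\mathrm{BS}(m,n)$ such that the set*
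$$\{x\in\mathbb Z\mid a^xf\in M\}$$
*is r.e.-complete. In particular, submonoid membership and rational subset membership are undecidable in $\mathrm{BS}(m,n)$.*

The proof has three steps, Lemmas 12, 13 and 14, all of which hold whenever $|m|,|n|\ge2$. The first provides as many stable letters as we need. Embeddings between groups of this kind are studied by Levitt [12]; we prove the explicit form that we use.

**Lemma 12.** *For every finite set $S$ with ratios in $\{1,\lambda,\lambda^{-1}\}$, one can compute an injective homomorphism $\varphi\colon G(S)\to\mathrm{BS}(m,n)$ with $\varphi(b)=a^E$ for some $E\neq0$.*

*Sketch of proof.* Each stable letter is sent to a word whose $t$-exponent rises, falls and rises again. The turning points are placed so that exactly the right powers of $a^E$ can be conjugated through the word. An extra $a$ in the rising parts distinguishes the letters from one another. In the image of a reduced word, cancellation never reaches the falling parts. The full proof is in Section 6.3. ∎

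The second step writes derivations as bracketed words, in the manner of Chomsky and Schützenberger [5]. Fix a Collatz grammar. For each rule $\rho\colon X\to\mu Y+\nu Z$, take a stable letter $s_\rho$ of ratio $\mu$ and a stable letter $s'_\rho$ of ratio $\nu$. Let $S_1$ be the set of these letters, and put $G_1=G(S_1)$.

We define a finite automaton $\mathcal A$ with labels in $G_1$. It has a *call state* $X$ and a *return state* $\overline X$ for every nonterminal $X$, and a *rule state* $\rho$ for every rule of the second form. A rule $X\to c$ contributes the transition $X\xrightarrow{\,b^c\,}\overline X$. A rule $\rho\colon X\to\mu Y+\nu Z$ contributes the four transitions
$$X\xrightarrow{\;s_\rho\;}Y,\qquad \overline Y\xrightarrow{\;s_\rho^{-1}\;}\rho,\qquad \rho\xrightarrow{\;s'_\rho\;}Z,\qquad \overline Z\xrightarrow{\;s_\rho'^{-1}\;}\overline X .$$
The *value* of a path is the product of its labels in $G_1$.

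**Lemma 13.** *There is a path from $X$ to $\overline X$ with value $b^x$ if and only if $x\in L(X)$. Moreover, no nonempty closed path has its value in $\langle b\rangle$.*

*Sketch of proof.* By Britton's lemma, the stable letters on such a path cancel in nested pairs. Each cancellation performs one exact multiplication. The shape of $\mathcal A$ prevents a closing bracket from cancelling against a later opening bracket. The full proof is in Section 6.3. ∎

The third step removes the automaton by storing its states in the group. We adapt a device of Lohrey and Steinberg [15]. For each state $\sigma$, add a stable letter $z_\sigma$ of ratio $1$. Let $S_2$ be the enlarged set of letters, and put $G_2=G(S_2)$. Let $M_2\subseteq G_2$ be the submonoid generated by the elements
$$z_\sigma^{-1}\,g\,z_{\sigma'}\qquad\text{for all transitions }\sigma\xrightarrow{\,g\,}\sigma'\text{ of }\mathcal A .$$

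**Lemma 14.** *For every nonterminal $X$ and every $x\in\mathbb Z$, we have $b^xz_X^{-1}z_{\overline X}\in M_2$ if and only if $x\in L(X)$.*

*Sketch of proof.* If consecutive generators have mismatched states, two state letters are left between them. These could disappear only with the help of a closed path with value in $\langle b\rangle$, and Lemma 13 excludes such paths. The full proof is in Section 6.3. ∎

The main theorem follows.

*Proof of Theorem 11.* Take the grammar and the nonterminal $X$ of Theorem 9. Form $G_2$ and $M_2$, and let $\varphi\colon G_2\to\mathrm{BS}(m,n)$ be the embedding of Lemma 12. Put $M=\varphi(M_2)$ and $f=\varphi(z_X^{-1}z_{\overline X})$. By injectivity and Lemma 14,
$$a^{Ex}f\in M\iff x\in L(X).$$
So the set in the theorem is r.e.-hard. It is recursively enumerable because $M$ is finitely generated and the group is finitely presented. Finally, every finitely generated submonoid is a rational subset. ∎

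**Remark 15.** Theorem 11 is not caused by a subgroup $A(P_4)$. The group $\mathrm{BS}(m,n)$ acts on a locally finite tree with infinite cyclic vertex stabilizers [20]. Hence any two nontrivial elliptic elements have a common nontrivial power. The centralizer of a hyperbolic element acts on its axis by translations with cyclic kernel, so it contains no nonabelian free group. In $A(P_4)$, each of the two middle generators centralizes a nonabelian free group, so both would be elliptic. But they generate $\mathbb Z^2$, a contradiction.

The passage from grammars to groups can also be reversed.

**Proposition 16.** *For $|m|,|n|\ge2$, the following problems are many-one equivalent:*

1. *submonoid membership in $\mathrm{BS}(m,n)$;*
2. *rational subset membership in $\mathrm{BS}(m,n)$;*
3. *deciding whether $x\in L(X)$, given a Collatz grammar with ratio $n/m$, a nonterminal $X$ and an integer $x$.*

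Since $\mathrm{BS}(m,n)\cong\mathrm{BS}(n,m)$, the parameters left open by Theorem 11 and the earlier results lead to exactly the following question.

**Question 17.** Is membership decidable for Collatz grammars whose ratio is an integer of absolute value at least $2$?

Our construction does not apply there. When $|q|=1$, the remainder does not determine the letters that were read, and the second kind of rule in Proposition 8 is no longer available.

## 6 Proofs

### 6.1 Generalized Collatz Sequences

*Proof of Lemma 6.*

1. We use induction on the length. Every integer spells the empty word. Suppose that $x_0,\dots,x_r$ satisfy (1) for $d_1\cdots d_r$. For every $c\in\mathbb Z$, the integers $x_i+cP^{r-i}Q^i$ satisfy the same equations, and the new remainder is $x_r+cQ^r$. Since $Q$ is invertible modulo $P$, we can compute $c$ with $x_r+cQ^r\equiv d_{r+1}\pmod P$. Then $D_{d_{r+1}}$ is defined at the new remainder.

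2. The equations (1) are linear and homogeneous in the $x_i$ and $d_i$ jointly. Add or subtract the two solutions.

3. In (1) we have $d_i\equiv x_{i-1}\pmod P$, and $x_i$ is determined by $x_{i-1}$ and $d_i$. Starting from the common $x_0$, the letters and the values therefore agree for as long as both words last.

4. In (1) we have $d_i\equiv x_i\pmod Q$, and $x_{i-1}$ is determined by $x_i$ and $d_i$. Argue as in statement 3, going backwards from the common remainder. ∎

*Proof of Proposition 8.* We first express a rule $X\to U_d(Y)$, which applies $U_d$ to those elements of $L(Y)$ where it is defined. With fresh nonterminals, use
$$Y_0\to Y+(-d),\qquad Y_i\to\lambda Y_{i-1}\quad(1\le i\le k),\qquad X\to Y_k+d .$$
The integer $y-d$ passes all $k$ multiplications exactly when $Q\mid y-d$, and the result is then $U_d(y)$. Replacing $\lambda$ by $\lambda^{-1}$ gives $X\to D_d(Y)$.

Each extended rule is now replaced separately, using its own fresh nonterminals. Take a finite automaton for $W$ with initial state $\sigma_0$.

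For a rule $X\to\mathrm{Sp}(W)$, take a nonterminal $A$ with $L(A)=\mathbb Z$ and add:

- $A_\sigma\to A$ for each final state $\sigma$;
- $A_\sigma\to U_d(A_{\sigma'})$ for each transition $\sigma\xrightarrow{d}\sigma'$;
- $X\to A_{\sigma_0}$.

By induction on the length of words, $L(A_\sigma)$ is the set of integers that spell a word accepted from $\sigma$. Hence $L(A_{\sigma_0})=\mathrm{Sp}(W)$.

For a rule $X\to Y\cap\mathrm{Sp}(W)$, add:

- $B_{\sigma_0}\to Y$;
- $B_{\sigma'}\to D_d(B_\sigma)$ and $C_\sigma\to U_d(C_{\sigma'})$ for each transition $\sigma\xrightarrow{d}\sigma'$;
- $C_\sigma\to B_\sigma$ for each final state $\sigma$;
- $X\to C_{\sigma_0}$.

A derivation through these rules turns one value $y$ of $Y$ into a value $x$ of $X$. It provides words $\alpha,\beta\in W$ such that $y$ spells $\alpha$ and $x$ spells $\beta$, with the same remainder. By Lemma 6(4), one word is a suffix of the other. Both begin with a letter that occurs in no other position, so $\alpha=\beta$. Hence $x=y$ and $y\in\mathrm{Sp}(W)$. Conversely, if $y$ spells some $\alpha\in W$, then following an accepting run on $\alpha$ forwards and then backwards turns $y$ into itself.

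So each group of new rules performs exactly the inferences of the rule that it replaces. Induction on derivations completes the proof. ∎

### 6.2 An Undecidable Grammar

*Proof of Lemma 10.* Truncate all four words to length $r=\min(|u|,|v|,|u'|)$. By Lemma 6(2), $x+y$ spells
$$h_j(u)-h_j(v)+h_{1-j}(v').$$
It also spells $h_{1-j}(u')$. All letters of these two words lie in $[-2N^2,2N^2]$, so the words are equal by Lemma 6(3). Thus, for $i\le r$,
$$N^{j}(u_i-v_i)=N^{1-j}(u'_i-v'_i).$$
One of the two differences is $N$ times the other, and both have absolute value less than $N$. Hence both are zero. ∎

*Proof of Theorem 9.* By Proposition 8, it suffices to study the extended grammar (2)–(4).

**Claim 1.** *For $j\in\{0,1\}$, the set $L(X_j)$ consists of the integers that spell $h_j(u)$ for some good $u$.*

We first show, by induction on derivations, that every generated integer has this form. For rule (2) this is clear.

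For rule (3), suppose that $x$ spells $h_j(u)$ with $u$ good, that $y$ spells $h_{1-j}(v')-h_j(v)$ with $(v',v)\in R$, and that $x+y$ spells $h_{1-j}(u')$ with $u'\in\Omega$. Let $r=\min(|u|,|v|,|u'|)$. By Lemma 10, $u$ agrees with $v$, and $u'$ agrees with $v'$, in the first $r$ positions.

In each of these four words, $\triangleleft$ occurs in the last position and nowhere else. At least one of them has $\triangleleft$ in position $r$. The two agreements and the equality $|v|=|v'|$ then force all four to have length $r$. So $u=v$ and $u'=v'$. Since $(u',u)\in R$ and $u$ is good, $u'$ is good.

For the converse, say that a pair $(v,j)$ is *covered* if every integer that spells $h_j(v)$ belongs to $L(X_j)$. By rule (2), $(v,0)$ is covered for every $v\in F$.

Suppose that $(v,j)$ is covered and $(v',v)\in R$. Let $x'$ be any integer that spells $h_{1-j}(v')$. By Lemma 6(1), some $x$ spells $h_j(v)$, and then $x\in L(X_j)$. By Lemma 6(2), $x'-x\in\mathrm{Sp}(W_j)$. Rule (3) gives $x'\in L(X_{1-j})$, so $(v',1-j)$ is covered.

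As $R$ is reflexive on $\Omega$, this step also changes $j$ without changing the word. Induction on the number of $R$-steps to $F$ now shows that $(u,0)$ and $(u,1)$ are covered for every good $u$. This proves Claim 1.

For $w\in\{0,1\}^*$, write $\hat w=\triangleright\iota w\square\in J$. Using Lemma 6(1), compute an integer $x_w$ that spells $h_1(\hat w)$.

**Claim 2.** *We have $x_w\in L(X)$ if and only if $\mathcal T$ accepts $w$.*

Suppose that $\mathcal T$ accepts $w$. Choose a good word $u=\triangleright\iota w\square^i\triangleleft$ with $i\ge1$, and an integer $x$ that spells $h_0(u)$. By Claim 1, $x\in L(X_0)\cap\mathrm{Sp}(h_0(I))$. Since $\hat w$ is a prefix of $u$, the integer $x_w-x$ spells $h_1(\hat w)-h_0(\hat w)\in W$. Rule (4) gives $x_w\in L(X)$.

Conversely, let $x_w=x+y$, where $x\in L(X_0)\cap\mathrm{Sp}(h_0(I))$ and $y$ spells $h_1(v)-h_0(v)$ for some $v\in J$. By Claim 1, $x$ spells $h_0(u)$ for a good $u$. It also spells the encoding of a word of $I$. No word of $\Omega$ is a proper prefix of another, so Lemma 6(3) shows that $u\in I$.

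Let $\hat u\in J$ be the prefix of $u$ that ends at its first blank. Apply Lemma 10 with $j=0$ to the words $\hat u,v,v,\hat w$. It shows that $\hat u$, $v$ and $\hat w$ agree up to the length of the shortest of them. In a word of $J$, the blank occurs in the last position and nowhere else, so $\hat u=v=\hat w$. Thus $u=\triangleright\iota w\square^i\triangleleft$ for some $i\ge 1$. Since $u$ is good, $\mathcal T$ accepts $w$. This proves Claim 2.

Hence $L(X)$ is r.e.-hard. It is recursively enumerable because derivations can be enumerated. ∎

### 6.3 Submonoids

*Proof of Lemma 12.* Replacing a stable letter by its inverse inverts its ratio. We may therefore assume that $S=\{s_1,\dots,s_{H-1}\}$, where $s_i$ has ratio $\lambda^{e_i}$ with $e_i\in\{0,1\}$. Put $E=\delta(pq)^H$ and $\ell_i=H+e_i$, and define
$$u_i=t^{i}\,a\,t^{\ell_i-i},\qquad c_i=a\,t^{-(\ell_i+H)}\,a,\qquad v_i=t^{\ell_i-i}\,a\,t^{i},$$
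$$\varphi(b)=a^E,\qquad\varphi(s_i)=u_ic_iv_i .$$
Note that $\ell_i-i\ge1$.

**The map is a homomorphism.** Write $e=e_i$. We must show that conjugation by $\varphi(s_i)$ sends $a^{Eq^e}$ to $a^{Ep^e}$. Conjugate by the letters of $\varphi(s_i)$ one at a time, from right to left. The letters $a$ have no effect.

Let $h$ be the sum of the $t$-exponents used so far. It rises from $0$ to $H+e$, falls to $-H$, and rises to $e$. We claim that the current exponent of $a$ is always
$$Eq^e\lambda^h=\delta\,p^{H+h}\,q^{H+e-h}.$$
Before a step up we have $-H\le h<H+e$, so this number is a multiple of $m=\delta q$. Before a step down we have $-H<h\le H+e$, so it is a multiple of $n=\delta p$. Every step is thus a pinch, which proves the claim. At $h=e$ the exponent is $Ep^e$.

**The map is injective.** It is injective on $\langle b\rangle$. Consider a reduced word of $G(S)$ that contains a stable letter. Its image consists of the *cores* $c_i^{\pm1}$, a *junction* between each two consecutive cores, and two end pieces. The junction that arises from a factor $s_i^{\varepsilon}b^xs_j^{\varepsilon'}$ is as follows.

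| $(\varepsilon,\varepsilon')$ | junction |
|---|---|
| $(+1,+1)$ | $v_i\,a^{Ex}\,u_j$ |
| $(-1,-1)$ | $u_i^{-1}a^{Ex}\,v_j^{-1}$ |
| $(+1,-1)$ | $v_i\,a^{Ex}\,v_j^{-1}$ |
| $(-1,+1)$ | $u_i^{-1}a^{Ex}\,u_j$ |

We show that each junction equals a reduced word that begins with $t^{\varepsilon}$ and ends with $t^{\varepsilon'}$.

**Case 1: $\varepsilon=\varepsilon'$.** All occurrences of $t$ have the same sign, so the junction already has this form.

**Case 2: $(\varepsilon,\varepsilon')=(+1,-1)$ and $i\ne j$.** Taking inverses if necessary, assume $i<j$. Removing $i$ pinches gives
$$t^{\ell_i-i}\;a^{1+Ex\lambda^i}\;t^{-(j-i)}\,a^{-1}\,t^{-(\ell_j-j)} .$$
As $i<H$, the integer $Ex\lambda^i=\delta p^{H+i}q^{H-i}x$ is a multiple of $m$. Since $|m|\ge2$, the exponent $1+Ex\lambda^i$ is not. The word is reduced.

**Case 3: $(\varepsilon,\varepsilon')=(+1,-1)$ and $i=j$.** The factor $s_ib^xs_i^{-1}$ is not a pinch, so $e_i=1$ and $q\nmid x$. The word $v_i$ contains $H+1$ letters $t$. Removing $H$ pinches gives
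$$t\,a^{\delta p^{2H}x}\,t^{-1}.$$
This word is reduced because $q\nmid p^{2H}x$.

**Case 4: $(\varepsilon,\varepsilon')=(-1,+1)$.** If $i\neq j$, we may again assume $i<j$. We obtain
$$t^{-(\ell_i-i)}\;a^{-1+Ex\lambda^{-i}}\;t^{j-i}\,a\,t^{\ell_j-j},$$
which is reduced because $n\mid Ex\lambda^{-i}$ and $|n|\ge2$. If $i=j$, then $e_i=1$ and $p\nmid x$, and we obtain the reduced word $t^{-1}a^{\delta q^{2H}x}\,t$.

Replace every junction by its reduced form. In each end piece all occurrences of $t$ have the same sign, so the end pieces are reduced. Every core $c_i^{\varepsilon}$ is now immediately preceded and followed by $t^{\varepsilon}$. The factors at its two boundaries are therefore $ta^{\pm1}t^{-1}$ and $t^{-1}a^{\pm1}t$, in some order. Neither is a pinch, as $|m|,|n|\ge2$.

The whole image is thus a reduced word that contains $t$. By Theorem 1, it is not the identity. ∎

*Proof of Lemma 13.* If $x\in L(X)$, a path from $X$ to $\overline X$ with value $b^x$ exists by induction on the derivation. A rule $X\to c$ gives a single transition. For a rule $\rho\colon X\to\mu Y+\nu Z$, the paths for $y\in L(Y)$ and $z\in L(Z)$, where $\mu y,\nu z\in\mathbb Z$, combine into a path with value
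$$s_\rho\, b^y s_\rho^{-1}\,s'_\rho\, b^z s_\rho'^{-1}=b^{\mu y+\nu z}.$$

For the other assertions, we prove by induction on length that every nonempty path $\pi$ with value $b^x$ is of one of three types. In (b) and (c), $\rho$ denotes a rule $X\to\mu Y+\nu Z$.

- **(a)** It leads from some $X$ to $\overline X$, and $x\in L(X)$.
- **(b)** It leads from $X$ to $\rho$, and $x\in\mu*L(Y)$.
- **(c)** It leads from $\rho$ to $\overline X$, and $x\in\nu*L(Z)$.

This suffices, since no path of these types is closed. Note also that none of them starts in a return state or ends in a call state.

Let $\tau$ be the first transition of $\pi$. Suppose first that $\tau$ comes from a rule $X\to c$. The rest of $\pi$ starts in a return state and has its value in $\langle b\rangle$. By induction it is empty, so $\pi$ has type (a).

Otherwise $\tau$ is labelled by a stable letter or its inverse. By Observation 2,
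$$\pi=\tau\,\pi_1\,\tau'\,\pi_2,$$
where the label of $\tau'$ is inverse to that of $\tau$, and the values of $\pi_1$, $\pi_2$ and $\tau\pi_1\tau'$ lie in $\langle b\rangle$. Let $b^y$ be the value of $\pi_1$. Each stable letter and each inverse labels exactly one transition, so the label of $\tau$ determines the endpoints of $\pi_1$.

**Case 1: the label is $s_\rho^{-1}$.** Then $\pi_1$ leads from $\rho$ to $X$. It is nonempty and ends in a call state, which contradicts the induction hypothesis.

**Case 2: the label is $s_\rho'^{-1}$.** Then $\pi_1$ leads from $\overline X$ to $\rho$. It is nonempty and starts in a return state, which is again a contradiction.

**Case 3: the label is $s'_\rho$.** Then $\pi_1$ leads from $Z$ to $\overline Z$, so $y\in L(Z)$. Since $s'_\rho b^ys_\rho'^{-1}\in\langle b\rangle$, Theorem 1 shows that $\nu y\in\mathbb Z$ and that this element is $b^{\nu y}$. The path $\pi_2$ starts in $\overline X$ and is therefore empty. So $\pi$ has type (c).

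**Case 4: the label is $s_\rho$.** In the same way, $y\in L(Y)$ and $\mu y\in\mathbb Z$, and $\tau\pi_1\tau'$ has value $b^{\mu y}$. The path $\pi_2$ starts in $\rho$. If it is empty, then $\pi$ has type (b). Otherwise $\pi_2$ has type (c). Then $\pi$ ends in $\overline X$ and $x\in\mu*L(Y)+\nu*L(Z)\subseteq L(X)$, so $\pi$ has type (a). ∎

*Proof of Lemma 14.* The letter $z_X$ commutes with $b$, so the element in question is $z_X^{-1}b^xz_{\overline X}$.

If $x\in L(X)$, take the path given by Lemma 13 and multiply the generators that correspond to its transitions. The inner state letters cancel, and the product is $z_X^{-1}b^xz_{\overline X}$.

Conversely, suppose that this element is a product of generators. Split the product into maximal blocks in which the transitions form a path, and cancel the inner state letters of each block. This gives
$$z_X^{-1}b^xz_{\overline X}=\prod_{i=1}^{r}z_{\sigma_i}^{-1}\,g_i\,z_{\sigma'_i},\tag{5}$$
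where $g_i\in G_1$ is the value of a nonempty path from $\sigma_i$ to $\sigma_i'$, and $\sigma'_i\ne\sigma_{i+1}$ for $i<r$.

View $G_2$ as an HNN extension of $G_1$ with stable letters $z_\sigma$, each of which centralizes $\langle b\rangle$. The left side of (5) is reduced because $X\ne\overline X$. The right side has no pinch between blocks because $\sigma_i'\ne\sigma_{i+1}$. A pinch inside a block would require $\sigma_i=\sigma'_i$ and $g_i\in\langle b\rangle$, which Lemma 13 excludes.

Both sides are therefore reduced. By Theorem 1, we have $r=1$, $\sigma_1=X$ and $\sigma_1'=\overline X$. It follows that $g_1=b^x$, and Lemma 13 gives $x\in L(X)$. ∎

*Proof of Proposition 16.* Problem 1 is a special case of Problem 2. The constructions in Lemmas 12–14 are effective, so they reduce Problem 3 to Problem 1. It remains to reduce Problem 2 to Problem 3.

After appending the inverse of the target word, we may assume that the target is $1$. We may also assume that the automaton has labels $a^{\pm1},t^{\pm1}$, one initial state $\sigma_0$ and one final state $\sigma_f$.

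For states $\sigma,\sigma'$ and $0\le r<\delta$, take a nonterminal $[\sigma,\sigma',r]$. It is meant to generate the integers $y$ such that some path from $\sigma$ to $\sigma'$ has value $a^{\delta y+r}$. The rules are:

- $[\sigma,\sigma,0]\to0$ for every state $\sigma$;
- $[\sigma,\sigma',r]\to y$ for every transition from $\sigma$ to $\sigma'$ with label $a^{\varepsilon}$, where $\varepsilon=\delta y+r$;
- $[\sigma,\sigma'',r'']\to[\sigma,\sigma',r]+[\sigma',\sigma'',r']+c$ whenever $r+r'=\delta c+r''$;
- $[\sigma,\sigma',0]\to\lambda^{\varepsilon}\,[\kappa,\kappa',0]$ for all pairs of transitions $\sigma\xrightarrow{t^{\varepsilon}}\kappa$ and $\kappa'\xrightarrow{t^{-\varepsilon}}\sigma'$.

The word $t^{\varepsilon}a^{\delta y+r}t^{-\varepsilon}$ represents a power of $a$ exactly when $r=0$ and $\lambda^\varepsilon y\in\mathbb Z$. In that case it represents $a^{\delta\lambda^\varepsilon y}$. So every rule is sound for the intended sets.

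Conversely, consider a nonempty path with value in $\langle a\rangle$. It begins either with a transition labelled $a^{\pm1}$ or, by Observation 2, with a factor $t^\varepsilon u\,t^{-\varepsilon}$ in which both $u$ and the whole factor have values in $\langle a\rangle$. In both cases the rest of the path has its value in $\langle a\rangle$. Induction on length shows that the rules derive the corresponding integer.

Hence the automaton accepts a word representing $1$ if and only if $0\in L([\sigma_0,\sigma_f,0])$. ∎

## 7 Conclusion

We have shown that submonoid membership, and hence rational subset membership, is undecidable in $\mathrm{BS}(m,n)$ whenever neither parameter divides the other. One fixed submonoid and targets in one coset of $\langle a\rangle$ suffice.

The proof reads the defining relation as a linear constraint over the integers, and so as a branch of a generalized Collatz mapping. When neither $n/m$ nor $m/n$ is an integer, the residues along an orbit can be read and then restored. Addition of orbits supplies the means to rewrite them.

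The groups with $|m|,|n|\ge2$ and $|m|\neq|n|$ in which one parameter divides the other remain unclassified. The smallest example is $\mathrm{BS}(2,4)$. For these groups we have shown that the two membership problems are equivalent, and that their decidability is exactly Question 17.
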